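\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Strong edge-colorings of $2$-degenerate graphs with $4\Delta+4$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{strong chromatic index} $\chi'_s(G)$ is the least number of induced matchings that partition the edge set of a graph $G$.
We prove that $\chi'_s(G)\le 4\Delta+4$ whenever $G$ is $2$-degenerate and has maximum degree $\Delta$.
The best earlier bound was $(5-o(1))\Delta$.
The new bound is optimal up to an additive constant: for every $\Delta\ge4$, some such graph needs $4\Delta-3$ colors.
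For each fixed $k\ge3$, we also lower the upper bound for $k$-degenerate graphs from $(4k-2)\Delta-2k^2+1$ to $(3k-2+o(1))\Delta$.
The proofs encode sets of colors as root sets of polynomials and keep these polynomials linearly independent while the graph is being colored.
\end{abstract}

\maketitle

\section{Introduction}

An edge-coloring of a graph $G$ is \emph{strong} if each of its color classes is an induced matching.
The least number of colors in such a coloring is the \emph{strong chromatic index} $\chi'_s(G)$.
All graphs in this paper are finite and simple.

\medskip
The notion goes back to Fouquet and Jolivet~\cite{FJ}.
Its central open problem is the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{E}) that $\frac54\Delta^2$ colors suffice for graphs of maximum degree $\Delta$.
For large $\Delta$, Molloy and Reed~\cite{MR} obtained $1.998\Delta^2$, and after several improvements a recent preprint of R.~Wang~\cite{RW} reaches $1.6388\Delta^2$.

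For sparse graphs the answer is linear in $\Delta$.
Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} showed that planar graphs need at most $4\Delta+4$ colors and may need $4\Delta-4$.
For bipartite graphs in which one side has degrees at most $k$, a conjecture of Brualdi and Quinn Massey predicts the bound $k\Delta$.
It was proved for $k=2$ by Nakprasit~\cite{N} and for $k=3$ by Huang, Yu and Zhou~\cite{HYZ}; for fractional and asymptotic versions, see Luo, Yu and Zhou~\cite{LYZ}.

We study the wider class of \emph{$k$-degenerate} graphs, those in which every nonempty subgraph has minimum degree at most $k$.
Building on work of D\k{e}bski, Grytczuk and \'Sleszy\'nska-Nowak~\cite{DGS} and of Yu~\cite{Y}, T.~Wang~\cite{TW} proved that every $k$-degenerate graph $G$ with maximum degree $\Delta\ge k$ satisfies
\begin{equation}\label{eq:wang}
\chi'_s(G)\le(4k-2)\Delta-2k^2+1.
\end{equation}
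The case $k=2$ has received the most attention.
Here the bounds $10\Delta-10$ of Chang and Narayanan~\cite{CN} and $8\Delta-4$ of Luo and Yu~\cite{LY} preceded the value $6\Delta-7$ given by~\eqref{eq:wang}.
Choi, Kim, Kostochka and Raspaud~\cite{CKKR} then proved the bound $5\Delta+1$.
G.~Yu and R.~Yu~\cite{YY} refined it to $5\Delta-\Delta^{1/2-\varepsilon}+2$ for $0<\varepsilon\le1/2$ and $\Delta\ge4^{1/(2\varepsilon)}$.
They also recorded the common belief that the optimal bound is $4\Delta+C$ for some constant $C$.

Our main result confirms this belief. It is stronger than all the above bounds for $2$-degenerate graphs once $\Delta\ge6$.

\begin{theorem}\label{thm:main}
If $G$ is a $2$-degenerate graph with maximum degree at most $\Delta$, then $\chi'_s(G)\le4\Delta+4$.
\end{theorem}

For each $\Delta\ge4$, the following graph $G_\Delta$ shows that this bound cannot be lowered by more than $7$.
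Take $K_{2,3}$ with parts $A=\{a_1,a_2\}$ and $B=\{b_1,b_2,b_3\}$, and add the edge $b_1b_2$.
Then add $2\Delta-5$ vertices of degree two: $\Delta-3$ of them adjacent to $a_1,a_2$, another $\Delta-3$ adjacent to $b_1,b_3$, and one adjacent to $b_2,b_3$.
This graph has maximum degree $\Delta$ and $4\Delta-3$ edges.
It is $2$-degenerate, since in an ordering that begins with $b_1,b_2,a_1,a_2,b_3$ no vertex has three earlier neighbors.
Every edge meets $A\cup B$, and no two edges form an induced matching:
\begin{itemize}
\item if both meet $A$, this is because $a_1$ and $a_2$ have the same neighbors;
\item if exactly one meets $A$, it is because $A$ is completely joined to $B$;
\item if neither meets $A$, it is clear unless one edge is $b_3z$ and the other meets $\{b_1,b_2\}$. In that case the second edge either has an end adjacent to $b_3$, or is $b_1b_2$ and has an end adjacent to $z$.
\end{itemize}
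Hence $\chi'_s(G_\Delta)=4\Delta-3$.
We do not determine the best additive constant, which lies between $-3$ and $4$.

The same method reduces the leading coefficient in~\eqref{eq:wang} for every larger $k$.

\begin{theorem}\label{thm:k}
For every integer $k\ge3$ there is $\Delta_0$ such that, for all integers $\Delta\ge\Delta_0$, every $k$-degenerate graph $G$ with maximum degree at most $\Delta$ satisfies
\[
\chi'_s(G)\le(3k-2)\bigl(\Delta+2\Delta^{2/3}\ln\Delta\bigr).
\]
\end{theorem}

Here the coefficient cannot be less than $2k$.
Indeed, blowing up the vertices of a four-vertex path into independent sets of sizes $\Delta-k,k,k,\Delta-k$ gives a $k$-degenerate graph with $2k\Delta-k^2$ edges and no induced matching of size two.
We leave open whether $2k$ is the correct coefficient for $k\ge3$.

The idea behind Theorem~\ref{thm:main} is as follows.
We pass through the vertices in a degeneracy ordering and color all remaining edges at the current vertex $u$.
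Each of these edges may have about $5\Delta$ colors to avoid, of which $\Delta$ come from the other edges at $u$.
We save these $\Delta$ colors by coloring the edges at $u$ simultaneously.
This requires a system of distinct representatives, which we obtain from the linear independence of certain polynomials whose roots are forbidden colors.
Preserving this independence for later vertices turns out to cost only one color per edge.

We borrow from~\cite{CKKR} the device of keeping two spare colors at each vertex; there they are carried by extra pendant edges.
Substituting values one variable at a time, as in Lemma~\ref{lem:select}, is the elementary step of the polynomial method~\cite{A}.
The relation between common roots and linear independence is familiar from the GM-MDS theorem in coding theory~\cite{L,YH}, although we do not use that theorem.

Section~\ref{sec:prelim} fixes the notation and develops the algebraic tools.
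Theorem~\ref{thm:main} is proved in Section~\ref{sec:two}, and Theorem~\ref{thm:k} in Section~\ref{sec:k}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $d_G(v)$ for the degree of a vertex $v$.
Two distinct edges \emph{conflict} if an end of one is adjacent to an end of the other; in particular, edges with a common end conflict.
A coloring is strong exactly when conflicting edges have different colors.

Every $k$-degenerate graph has a \emph{$k$-ordering}, that is, a linear order $<$ on its vertices in which each vertex has at most $k$ earlier neighbors.
The earlier neighbors of a vertex are its \emph{parents}, and the later ones are its \emph{children}.
An edge is \emph{owned} by its earlier end.

Colors are positive integers, which we regard as real numbers.
For a finite set $C\subset\R$ and $a\in C$, put
\[
Q_{C,a}(T):=\prod_{c\in C\setminus\{a\}}(T-c)\in\R[T].
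\]
Linear independence always refers to indexed families, so a family with two equal members is dependent.
Empty products and empty determinants equal $1$.

We begin with a standard fact.

\begin{lemma}\label{lem:det}
If $Q_1,\dots,Q_t\in\R[T]$ are linearly independent, then $\det\bigl(Q_i(x_j)\bigr)_{i,j\in[t]}$ is a nonzero polynomial in $x_1,\dots,x_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial.
Choose real values of $x_1,\dots,x_{t-1}$ for which $\det(Q_i(x_j))_{i,j\in[t-1]}\ne0$.
Expansion along the last column expresses the full determinant as a linear combination of $Q_1(x_t),\dots,Q_t(x_t)$ whose last coefficient is nonzero.
By independence, this is a nonzero polynomial in $x_t$.
\end{proof}

The next lemma will be used to enlarge an independent family.

\begin{lemma}\label{lem:keep}
Let $J\subseteq[r]$, and let $R_j\in\R[T]$ be nonzero for each $j\in J$.
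Let $A_1,\dots,A_h\in\R[T]$ be linearly independent, where $h+|J|\le r$.
Then there is a nonzero polynomial $\Phi\in\R[x_1,\dots,x_r]$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ has degree at most $|J|$ in each variable;
\item $\Phi$ is symmetric in the variables $x_i$ with $i\notin J$;
\item whenever $\Phi(c_1,\dots,c_r)\ne0$, the $h+|J|$ polynomials
\begin{equation}\label{eq:family}
A_1,\dots,A_h\qquad\text{and}\qquad R_j(T)\prod_{i\in[r]\setminus\{j\}}(T-c_i)\quad(j\in J)
\end{equation}
are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
After renumbering the variables, we may assume that $J\cap[h]=\emptyset$.
By Lemma~\ref{lem:det}, the polynomial
\[
\det\bigl(A_i(x_j)\bigr)_{i,j\in[h]}\cdot\prod_{j\in J}\Bigl(R_j(x_j)\prod_{i\in[r]\setminus\{j\}}(x_j-x_i)\Bigr)
\]
is nonzero. Choose $b\in\R^r$ at which it does not vanish.

The family~\eqref{eq:family} is independent for $c=b$. To see this, suppose that
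\[
\sum_{i\in[h]}\lambda_iA_i(T)+\sum_{j\in J}\mu_jR_j(T)\prod_{i\in[r]\setminus\{j\}}(T-b_i)=0.
\]
The second sum vanishes at $T=b_1,\dots,b_h$, and the matrix $(A_i(b_j))_{i,j\in[h]}$ is invertible. So every $\lambda_i$ is zero.
Setting $T=b_j$ now gives $\mu_j=0$ for each $j\in J$.

Replace each $c_i$ in~\eqref{eq:family} by the variable $x_i$, and let $M(x)$ be the matrix whose rows list the coefficients of the powers of $T$ in these polynomials.
We have shown that $M(b)$ has rank $h+|J|$.
Let $\Phi$ be a minor of $M(x)$ of order $h+|J|$ with $\Phi(b)\ne0$. Then (iii) holds.
The first $h$ rows of $M(x)$ are constant.
Each entry of the other $|J|$ rows has degree at most one in every variable and is symmetric in the variables $x_i$ with $i\notin J$.
This gives (i) and (ii).
\end{proof}

Our last tool chooses all the new colors at one vertex.

\begin{lemma}\label{lem:select}
Let $m,r,s,t$ be nonnegative integers with $t\le r\le m+1$. Suppose that:
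\begin{itemize}
\item $Q_1,\dots,Q_t\in\R[T]$ are linearly independent and have degree at most $m$;
\item $B_{t+1},\dots,B_r\subset\R$ are sets of size at most $m+1-r$;
\item $\Phi\in\R[x_1,\dots,x_r]$ is nonzero, is symmetric in $x_1,\dots,x_t$, and has degree at most $s$ in each variable.
\end{itemize}
Then every set $S\subset\R$ with $|S|\ge m+s+1$ contains distinct elements $c_1,\dots,c_r$ such that
\[
\Phi(c_1,\dots,c_r)\ne0,\qquad Q_j(c_j)\ne0\ \text{ for }j\le t,\qquad c_j\notin B_j\ \text{ for }j>t.
\]
\end{lemma}

\begin{proof}
Let $D:=\det(Q_i(x_j))_{i,j\in[t]}$.
By Lemma~\ref{lem:det}, the product $D\Phi$ is nonzero.
Its degree in $x_j$ is at most $m+s$ for $j\le t$, and at most $s$ for $j>t$.

If a nonzero polynomial has degree at most $\ell$ in some variable, then at most $\ell$ values of that variable turn it into the zero polynomial in the other variables.
We substitute $c_1,\dots,c_r\in S$ for $x_1,\dots,x_r$ in this order, keeping $D\Phi$ nonzero.
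For $j\le t$, this excludes at most $m+s$ values of $c_j$.
For $j>t$, we also require that $c_j\notin B_j\cup\{c_1,\dots,c_{j-1}\}$, so at most
\[
s+(m+1-r)+(r-1)=m+s
\]
values are excluded. Hence every choice can be made.

Since $D(c_1,\dots,c_t)\ne0$, the numbers $c_1,\dots,c_t$ are distinct, and so all $r$ numbers are distinct.
Moreover, some term in the expansion of this determinant is nonzero.
We can therefore permute $c_1,\dots,c_t$ so that $Q_j(c_j)\ne0$ for all $j\le t$.
By the symmetry of $\Phi$, its value does not change.
\end{proof}

\section{$2$-degenerate graphs}\label{sec:two}

Theorem~\ref{thm:main} is contained in the following statement, which allows extra pendant edges as in~\cite{CKKR}.

\begin{theorem}\label{thm:pendant}
Let $G$ be a $2$-degenerate graph with maximum degree at most an integer $\Delta$.
Form $G^+$ by attaching $\Delta+2-d_G(v)$ pendant edges to each vertex $v$ of $G$.
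Then $\chi'_s(G^+)\le4\Delta+4$.
\end{theorem}

\subsection{Set-up of the proof}

Put $N:=4\Delta+4$ and fix a $2$-ordering of $G$.
If a vertex $z$ has two parents $w<u$, we call $wz$ an \emph{early} edge and $uz$ a \emph{late} edge, and we say that $wz$ is \emph{aimed at} $u$.
If $z$ has only one parent, the edge joining them is neither early nor late.
Let $I(u)$ be the set of early edges aimed at $u$.
These sets are pairwise disjoint.
Also, $|I(u)|$ is the number of late edges owned by $u$, so $|I(u)|\le\Delta$.

For an initial segment $X$ of the ordering, let $E_X$ be the set of edges with an end in $X$; these are the edges owned by vertices of $X$.
An \emph{$X$-state} consists of a map $f:E_X\to[N]$ and, for each $y\in X$, a \emph{palette} $C(y)\subseteq[N]$ of size $\Delta+2$, subject to four conditions.
\begin{itemize}
\item[(P1)] For $y\in X$, the edges incident with $y$ have distinct colors, all in $C(y)$.
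\item[(P2)] If $y\in X$ and $e\in E_X$ is incident with a neighbor of $y$ but not with $y$, then $f(e)\notin C(y)$.
\item[(P3)] If $y,y'\in X$ are adjacent, then $C(y)\cap C(y')=\{f(yy')\}$.
\item[(P4)] For each vertex $v\notin X$, the polynomials $Q_{C(w),f(wz)}$ with $wz\in I(v)\cap E_X$ are linearly independent. Here $w$ denotes the owner of $wz$.
\end{itemize}
A color of $C(y)$ is \emph{spare} at $y$ if no edge incident with $y$ has that color.
Each $y\in X$ has at least two spare colors.

An $\emptyset$-state exists trivially.
Suppose that we have an $X$-state $(f,C)$ with $X\ne V(G)$, and let $u$ be the first vertex outside $X$.
We will construct an $(X\cup\{u\})$-state.

\subsection{Extending a state}

Let $P$ be the set of parents of $u$, and put $p:=|P|\le2$ and $F:=\{f(yu):y\in P\}$.
By (P1) and (P2),
\begin{equation}\label{eq:F}
|F|=p\qquad\text{and}\qquad F\cap C(y)=\{f(yu)\}\quad\text{for each }y\in P.
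\end{equation}
List the children of $u$ as $z_1,\dots,z_\ell$, so that the late edges owned by $u$ are $uz_1,\dots,uz_t$.
For $j\le t$, let $w_j$ be the other parent of $z_j$, and put $e_j:=w_jz_j$.
The vertices $w_j$ need not be distinct, and they may belong to $P$.
We have $I(u)=\{e_1,\dots,e_t\}\subseteq E_X$.
Since any neighbor of $z_j$ in $X$ is a parent of $z_j$ that precedes $u$,
\begin{equation}\label{eq:nbr}
\text{the only neighbor of $z_j$ in $X$ is $w_j$ if $j\le t$, and there is none if $j>t$.}
\end{equation}

We first use spare colors to clear the colors of $F$ from $I(u)$.

\begin{claim}\label{cl:swap}
There is a map $g:E_X\to[N]$ that agrees with $f$ outside $I(u)$, satisfies \textup{(P1)--(P3)} with the same palettes, and has
\begin{equation}\label{eq:swap}
g(e_j)\notin F\qquad\text{and}\qquad f(e_j)\in F\cup\{g(e_j)\}\qquad\text{for all }j\le t.
\end{equation}
\end{claim}

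\begin{proof}
We recolor the edges $e_j$ with $f(e_j)\in F$, one at a time.
When the turn of $e_j$ comes, the color $f(e_j)$ is in use at $w_j$, so at most one of the colors currently spare at $w_j$ lies in $F$.
Give $e_j$ a color $\beta\notin F$ that is spare at $w_j$.

This preserves (P1). It preserves (P3) as well, because $z_j\notin X$.
For (P2), let $y\in X\setminus\{w_j\}$ be adjacent to an end of $e_j$.
By~\eqref{eq:nbr}, that end is $w_j$.
By (P3), the only color common to $C(y)$ and $C(w_j)$ is the color of $yw_j$, which is not spare at $w_j$.
Thus $\beta\notin C(y)$.
The final map satisfies~\eqref{eq:swap} by construction.
\end{proof}

The new colors at $u$ will come from
\[
S:=[N]\setminus\Bigl(g(I(u))\cup\bigcup_{y\in P}C(y)\Bigr).
\]
Note that $S\cap F=\emptyset$.
Let $s$ be the number of early edges owned by $u$.
No edge is both early and late, so $p+t+s\le\Delta$. Consequently,
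\begin{equation}\label{eq:S}
|S|\ge4\Delta+4-p(\Delta+2)-t\ge3\Delta+4-p(\Delta+1)+s\ge\Delta+2+s.
\end{equation}
Put $r:=\Delta+2-p$, so that $\ell\le\Delta\le r\le\Delta+2$.

\begin{claim}\label{cl:choose}
There are distinct $c_1,\dots,c_r\in S$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $c_j\notin C(w_j)$ for every $j\le t$.
\item If we set $C(u):=F\cup\{c_1,\dots,c_r\}$ and $g(uz_j):=c_j$ for $j\le\ell$, then $(g,C)$ satisfies \textup{(P4)} for $X\cup\{u\}$.
\end{enumerate}
\end{claim}

\begin{proof}
For each vertex $v>u$, let $J_v:=\{j\in[\ell]:uz_j\in I(v)\}$.
These sets are disjoint from $[t]$, and their sizes add up to $s$. Moreover,
\[
|I(v)\cap E_X|+|J_v|\le|I(v)|\le\Delta\le r.
\]
For each $v>u$ with $J_v\ne\emptyset$, apply Lemma~\ref{lem:keep} with $J=J_v$, with the independent family that (P4) gives for $v$, and with every $R_j$ equal to $R(T):=\prod_{a\in F}(T-a)$.
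Call the resulting polynomial $\Phi_v$, and let $\Phi$ be the product of all these polynomials.
Then $\Phi$ is nonzero, is symmetric in $x_1,\dots,x_t$, and has degree at most $s$ in each variable.

For $j\le t$, put $Q_j:=Q_{C(w_j),f(e_j)}$; here we use the original map $f$.
These polynomials have degree $\Delta+1$, and they are linearly independent by (P4) for $u$.
In view of~\eqref{eq:S}, Lemma~\ref{lem:select} applies with $m=\Delta+1$ and all $B_j$ empty.
It gives distinct $c_1,\dots,c_r\in S$ with $\Phi(c_1,\dots,c_r)\ne0$ and $Q_j(c_j)\ne0$ for $j\le t$.

The last condition says that $c_j\notin C(w_j)\setminus\{f(e_j)\}$.
By~\eqref{eq:swap}, the color $f(e_j)$ lies in $F\cup g(I(u))$, and hence outside $S$.
This proves (i).

For (ii), let $v>u$.
Since $I(v)\cap I(u)=\emptyset$, the maps $f$ and $g$ agree on $I(v)\cap E_X$, so the polynomials of these edges are unchanged.
The new members of the family for $v$ are
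\[
Q_{C(u),c_j}(T)=R(T)\prod_{i\in[r]\setminus\{j\}}(T-c_i)\qquad(j\in J_v).
\]
If there are any, then $\Phi_v(c_1,\dots,c_r)\ne0$, and the enlarged family is independent by Lemma~\ref{lem:keep}(iii).
\end{proof}

Define $C(u)$ and extend $g$ as in Claim~\ref{cl:choose}(ii).

\begin{claim}\label{cl:state}
The pair $(g,C)$ is an $(X\cup\{u\})$-state.
\end{claim}

\begin{proof}
Condition (P4) has just been proved.
By~\eqref{eq:F} and $S\cap F=\emptyset$, the palette $C(u)$ has size $p+r=\Delta+2$, and (P1) holds at $u$.
The new edges have no end in $X$, so (P1) still holds on $X$.
For $y\in P$, we have $C(u)\cap C(y)=F\cap C(y)=\{g(yu)\}$, which gives (P3).

By Claim~\ref{cl:swap}, it remains to check (P2) for the pairs $(y,e)$ in which $y=u$ or $e$ is a new edge.

\smallskip
\noindent\textbf{Case 1:} $y=u$.
Since $e$ is not incident with $u$, it lies in $E_X$.
If $e$ is incident with a parent $y'$ of $u$, then $g(e)\in C(y')\setminus\{g(y'u)\}$ by (P1), and so $g(e)\notin C(u)$ by (P3).
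Otherwise $e$ is incident with a child of $u$, and $e\in I(u)$ by~\eqref{eq:nbr}.
Then $g(e)\notin F$ by~\eqref{eq:swap}, and $g(e)\notin S$ by the definition of $S$.
Again $g(e)\notin C(u)$.

\smallskip
\noindent\textbf{Case 2:} $y\in X$ and $e=uz_j$ for some $j\le\ell$.
If $y$ is adjacent to $u$, then $y\in P$, and $c_j\notin C(y)$ because $c_j\in S$.
If $y$ is adjacent to $z_j$, then $j\le t$ and $y=w_j$ by~\eqref{eq:nbr}, so Claim~\ref{cl:choose}(i) gives $c_j\notin C(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
By Claim~\ref{cl:state} and induction, there is a $V(G)$-state $(f,C)$.
Each vertex $y$ of $G$ has exactly $\Delta+2-d_G(y)$ spare colors. Assign them bijectively to the new pendant edges at $y$.
The edges of $G^+$ at $y$ now have distinct colors, all in $C(y)$, so the coloring is proper.

Let $e$ and $e'$ be disjoint edges of $G^+$ with adjacent ends $y\in e$ and $y'\in e'$.
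Neither $y$ nor $y'$ is a leaf of $G^+$, so both are vertices of $G$.
The color of $e$ lies in $C(y)\setminus\{f(yy')\}$, and that of $e'$ lies in $C(y')\setminus\{f(yy')\}$.
These two sets are disjoint by (P3).
Hence the coloring is strong, and it uses at most $N=4\Delta+4$ colors.
\end{proof}

\section{$k$-degenerate graphs}\label{sec:k}

The recoloring in Claim~\ref{cl:swap} depends on~\eqref{eq:nbr}, which fails when a vertex can have three parents.
To prove Theorem~\ref{thm:k}, we instead split the edges into classes that can be colored without any recoloring.
Throughout this section, $k\ge3$ and $G$ is a graph with a fixed $k$-ordering.
For $Z\subseteq V(G)$, let $E^Z$ be the set of edges that join a vertex of $Z$ to one of its parents.

\subsection{Coloring one class}

\begin{lemma}\label{lem:class}
Let $d\ge k$ be an integer, and let $Z$ be an independent set such that every vertex has at most $d$ children in $Z$.
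Then $E^Z$ can be colored with $(3k-2)d$ colors so that edges that conflict in $G$ have different colors.
\end{lemma}

\begin{proof}
Since $Z$ is independent, its vertices own no edges of $E^Z$.
As $k\le d$, every vertex of $G$ is therefore incident with at most $d$ edges of $E^Z$.

We process the vertices in order and build a coloring $f$.
When a vertex $w$ with a child in $Z$ is processed, it receives a palette $C(w)$ of $d$ colors, and the edges of $E^Z$ that it owns receive distinct colors from $C(w)$.
Nothing is done at the other vertices.
At any stage, for $z\in Z$ put
\[
R_z:=\prod_wQ_{C(w),f(wz)},
\]
where $w$ runs over the processed parents of $z$.
Let $Z_v$ be the set of vertices in $Z$ whose last parent is $v$; thus $|Z_v|\le d$.
We ensure that conflicting colored edges have different colors, and that the following holds.
\begin{itemize}
\item[(P)] For every unprocessed vertex $v$, the polynomials $R_z$, taken over those $z\in Z_v$ that have a processed parent, are linearly independent.
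\end{itemize}
Both requirements hold at the start.

Let $u$ be the next vertex, and let $z_1,\dots,z_\ell$ be its children in $Z$. We may assume that $1\le\ell\le d$.
Let $a_j$ be the number of parents of $z_j$ that precede $u$.
Number the children so that $j\le t$ exactly when $z_j\in Z_u$ and $a_j\ge1$.
Let $s$ be the number of indices $j$ with $z_j\notin Z_u$.
We always have $a_j\le k-1$, and $a_j\le k-2$ if $z_j\notin Z_u$. Hence
\begin{equation}\label{eq:a}
s+\sum_{j\le\ell}a_j\le(k-1)d,\qquad\text{and}\qquad a_j\le k-2\quad\text{for }t<j\le\ell.
\end{equation}
Let $S$ consist of the colors in $[(3k-2)d]$ that appear on no colored edge incident with a parent of $u$ or with one of $z_1,\dots,z_\ell$.
By~\eqref{eq:a},
\[
|S|\ge(3k-2)d-kd-\sum_{j\le\ell}a_j\ge(k-1)d+s.
\]

For $v>u$, let $J_v:=\{j\in[\ell]:z_j\in Z_v\}$.
If $J_v\ne\emptyset$, apply Lemma~\ref{lem:keep} with $r=d$, $J=J_v$ and $R_j=R_{z_j}$.
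As $A_1,\dots,A_h$, take those members $R_z$ of the family in (P) for $v$ for which $z$ is not a child of $u$.
The lemma applies because $h+|J_v|\le|Z_v|\le d$.
Let $\Phi$ be the product of the resulting polynomials.
It is nonzero, is symmetric in $x_1,\dots,x_t$, and has degree at most $s$ in each variable.

Put $m:=(k-1)d-1$.
For $j\le t$, let $Q_j:=R_{z_j}$.
These polynomials are independent by (P) for $u$, and their degrees are at most $(k-1)(d-1)\le m$.
For $t<j\le\ell$, let $B_j$ be the union of the palettes of the processed parents of $z_j$, and for $\ell<j\le d$ let $B_j:=\emptyset$.
By~\eqref{eq:a}, $|B_j|\le(k-2)d=m+1-d$.
Take distinct $c_1,\dots,c_d\in S$ as in Lemma~\ref{lem:select}, and set $C(u):=\{c_1,\dots,c_d\}$ and $f(uz_j):=c_j$ for $j\le\ell$.

This multiplies each $R_{z_j}$ by $\prod_{i\in[d]\setminus\{j\}}(T-c_i)$ and changes no other $R_z$.
Since $\Phi(c_1,\dots,c_d)\ne0$, property (P) is preserved.

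The new edges have distinct colors.
Suppose that $uz_j$ conflicts with a previously colored edge $wz$, where $w<u$ and $z\in Z$.
The vertices $z_j$ and $z$ are not adjacent, so there are two possibilities.
If $u$ is adjacent to $w$ or $z$, then $wz$ is incident with a parent of $u$ or with one of $z_1,\dots,z_\ell$. In this case $f(wz)\notin S$, while $c_j\in S$.
Otherwise $w$ is adjacent to $z_j$, and so it is a parent of $z_j$ that precedes $u$.
Since $f(wz)\in C(w)$, it suffices to show that $c_j\notin C(w)$.
For $j>t$ this follows from $c_j\notin B_j$.
For $j\le t$ it follows from $Q_j(c_j)\ne0$ and $f(wz_j)\notin S$.
\end{proof}

\subsection{Splitting into classes}

We need two standard probabilistic tools; see~\cite{AS}.
The Chernoff bound states that a binomial random variable $Y$ with mean $\mu$ satisfies $\Pr(Y\ge(1+\delta)\mu)\le\exp(-\delta^2\mu/3)$ for $0<\delta\le1$.
The Local Lemma concerns finitely many events, each of probability at most $\rho$ and each mutually independent of all but at most $L\ge1$ of the others.
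It states that if $4\rho L\le1$, then with positive probability none of them occurs.

\begin{lemma}\label{lem:split}
Suppose that $G$ has maximum degree at most $\Delta$, where $\Delta$ is an integer that is sufficiently large in terms of $k$.
Then there are a partition of $V(G)$ into (possibly empty) independent sets $V_1,\dots,V_n$ and integers $d_1,\dots,d_n\ge k$ such that every vertex has at most $d_i$ children in $V_i$ for each $i$, and
\[
\sum_{i=1}^nd_i\le\Delta+2\Delta^{2/3}\ln\Delta.
\]
\end{lemma}

\begin{proof}
Put
\[
q:=\lceil\Delta^{1/3}\rceil,\qquad d:=\lceil\Delta/q+\Delta^{1/3}\ln\Delta\rceil,\qquad d':=\lceil2k\Delta/q\rceil.
\]
All three numbers are at least $k$ when $\Delta$ is large.
Label the vertices independently and uniformly at random with elements of $[q]$.
Call a vertex \emph{bad} if it has the same label as one of its parents.
Let $\mathcal B_u$ be the event that $u$ has more than $d$ children with a common label, or more than $d'$ bad children.

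The number of children of $u$ with a given label is stochastically dominated by $\mathrm{Bin}(\Delta,1/q)$.
If the labels are revealed along the ordering, then each vertex is bad with probability at most $k/q$, whatever the earlier labels are.
So the number of bad children of $u$ is stochastically dominated by $\mathrm{Bin}(\Delta,k/q)$.
Since $\Delta/q\le\Delta^{2/3}$, the Chernoff bound gives
\[
\Pr(\mathcal B_u)\le q\exp\bigl(-(\ln\Delta)^2/3\bigr)+\exp\bigl(-k\Delta/(3q)\bigr)\le\frac1{4\Delta^4}
\]
for large $\Delta$.
The event $\mathcal B_u$ is determined by the labels within distance two of $u$.
It is therefore mutually independent of the events $\mathcal B_v$ with $v$ at distance more than four from $u$, and at most $\Delta^4$ other events remain.
By the Local Lemma, some labeling avoids every $\mathcal B_u$. Fix such a labeling.

For $i\in[q]$, let $V_i$ be the set of vertices with label $i$ that are not bad, and put $d_i:=d$.
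Each of these sets is independent.
The bad vertices induce a $k$-degenerate graph, so they can be partitioned into independent sets $V_{q+1},\dots,V_{q+k+1}$; for these put $d_i:=d'$.
Finally,
\[
qd+(k+1)d'\le\Delta+q\bigl(\Delta^{1/3}\ln\Delta+1\bigr)+(k+1)\bigl(2k\Delta^{2/3}+1\bigr)\le\Delta+2\Delta^{2/3}\ln\Delta
\]
when $\Delta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Take $V_1,\dots,V_n$ and $d_1,\dots,d_n$ from Lemma~\ref{lem:split}.
Each edge of $G$ lies in exactly one of the sets $E^{V_i}$, determined by its later end.
Color these sets by Lemma~\ref{lem:class}, using pairwise disjoint sets of colors.
The result is a strong edge-coloring of $G$ with at most
\[
(3k-2)\sum_{i=1}^nd_i\le(3k-2)\bigl(\Delta+2\Delta^{2/3}\ln\Delta\bigr)
\]
colors.
\end{proof}

\end{document}
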